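\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Torsion Groups Acting on Surfaces]
{Torsion Groups Acting on Compact Complex Surfaces: A Short Proof of the T-Jordan Property}
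\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jia's theorem that a torsion group of automorphisms of a compact
complex surface \(X\) is virtually abelian. The proof also bounds the index of the abelian
subgroup in terms of \(X\) alone. It needs no separate treatment of Hopf, Kodaira or
elliptic surfaces, and it is independent of the global spherical shell conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{T-Jordan Property}

Lee extended the Jordan--Schur theorem on linear groups as follows.

\begin{theorem}[\cite{Lee}]\label{thm:lee}
For each connected Lie group \(H\) there is an integer \(J\) such that every torsion
subgroup of \(H\) has an abelian subgroup of index at most \(J\).
\end{theorem}

\begin{definition}[{\cite[Definition~1.2]{Jia}}]
An abstract group \(H\) is \emph{T-Jordan} if it satisfies the conclusion of
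Theorem~\ref{thm:lee}.
\end{definition}

Throughout, a \emph{surface} is a connected compact complex manifold of dimension two, and a
\emph{curve} is compact, reduced and irreducible. We write \(\Aut(X)\) for the group of
biholomorphisms of a surface \(X\), and \(e(X)\) for its topological Euler number.

Prokhorov and Shramov \cite{PS} proved that the finite subgroups of \(\Aut(X)\) have abelian
subgroups of bounded index. The main theorem of Jia \cite[Theorem~1.7]{Jia} says that all
torsion subgroups of \(\Aut(X)\) are virtually abelian. Jia conjectured the T-Jordan property
in every dimension, and established it for all surfaces except those of class VII with
\(b_2>0\) and no curves \cite[Conjecture~1.3, Proposition~1.5]{Jia}.

Both papers go through the Enriques--Kodaira list. We sort the non-K\"ahler surfaces instead
by whether they contain a curve, and prove three statements.

\begin{proposition}\label{prop:curve}
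If a non-K\"ahler surface \(X\) contains a curve, then \(\Aut(X)\) is T-Jordan.
\end{proposition}

\begin{proposition}\label{prop:inoue}
If a non-K\"ahler surface \(X\) contains no curve and \(e(X)=0\), then \(\Aut(X)\) is T-Jordan.
\end{proposition}

\begin{proposition}\label{prop:faithful}
If a surface \(X\) contains no curve and \(e(X)\neq0\), then every torsion subgroup of
\(\Aut(X)\) acts faithfully on the finite-dimensional vector space
\[
W(X):=\bigoplus_{p,q=0}^{2}
\Big(H^q(X,\Omega_X^p)\oplus H^q(X,\Omega_X^p\otimes\Omega_X^1)\Big).
\]
In particular, \(\Aut(X)\) is T-Jordan.
\end{proposition}

With the standard argument for K\"ahler surfaces, they give Jia's theorem together with the
conjectured uniform bound.

\begin{theorem}\label{thm:main}
For every surface \(X\), the group \(\Aut(X)\) is T-Jordan. In particular, all its torsion
subgroups are virtually abelian.
\end{theorem}

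\subsection{Comparison with Earlier Proofs}

In \cite[\S\S3--5]{Jia}, non-K\"ahler surfaces with curves are reduced to their minimal models
and treated in three ways: by finiteness theorems for the action on the base of an elliptic
fibration, by the finiteness of the set of curves in algebraic dimension zero, and by normal
forms of Hopf surfaces. Proposition~\ref{prop:curve} replaces these by one argument, which
finds an invariant divisor in a linear system.

The surfaces in Proposition~\ref{prop:inoue} are the Inoue surfaces, whose automorphisms are
studied in \cite{PSInoue}, \cite[\S6]{Jia}, \cite[\S5]{JW} and \cite{Petcu}. As in \cite{Jia},
we pass to the normaliser of the deck group on \(\mathbb H\times\mathbb C\); the link with units
of a number field can be found in \cite{Petcu}. We only need to compute the action on
\(\mathbb H\), and this computation is the same for all three families.

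The main new step is Proposition~\ref{prop:faithful}. Applying fixed point formulas to
cohomologically trivial automorphisms is a classical method (see \cite{Peters}), and the
Atiyah--Bott formula is used in \cite{Grivaux} to find traces on \(H^1(X,T_X)\). Closest to us
is \cite[\S5]{PS}, where the number of isolated fixed points is shown to be \(e(X)\). We count
these points a second time, weighted by the trace of the differential, and the two counts
turn out to be incompatible.

\begin{remark}
\leavevmode
\begin{enumerate}
\item For class VII surfaces with \(b_2>0\) and no curves, the argument in \cite[\S7]{Jia} uses
that the centraliser of an element of the torsion group has finite index. This needs further
justification, since it fails for \(-1\) in the torsion group
\((\mathbb Q/\mathbb Z)\rtimes\{\pm1\}\). Our proof has no such step.
\item A proof of the global spherical shell conjecture, which implies that those surfaces do not
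exist, was announced in \cite{OpenAI}; a detailed account of about seventy pages is given in
\cite{Li}. Combined with \cite[Proposition~1.5]{Jia}, it gives another route to
Theorem~\ref{thm:main}. We use none of these results.
\item Besides textbook material, our inputs are Theorem~\ref{thm:lee}, the Fujiki--Lieberman
theorem and the classification of class VII surfaces with \(b_2=0\), all three of which are also
used in \cite{Jia}, and the Riemann--Roch and Atiyah--Bott formulas.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Fix a surface \(X\). A quantity is \emph{bounded} if it has an upper bound depending only on
\(X\). To prove that \(\Aut(X)\) is T-Jordan, we may freely replace a given torsion subgroup
\(G\) by a subgroup of bounded index. Let \(J_n\) be the constant of Theorem~\ref{thm:lee} for
\(\GL_n(\mathbb C)\).

Let \(\Aut^*(X)\) be the kernel of the action of \(\Aut(X)\) on the lattice
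\(H^*(X,\mathbb Z)/\text{torsion}\). By Minkowski's lemma, the kernel of
\(\GL_n(\mathbb Z)\to\GL_n(\mathbb Z/3)\) is torsion-free. Hence \(G\cap\Aut^*(X)\) has bounded
index in \(G\), and we may assume \(G\leq\Aut^*(X)\) whenever this is convenient.

The first lemma is H.~Cartan's linearisation.

\begin{lemma}\label{lem:cartan}
Let \(G\leq\Aut(X)\) be a torsion subgroup.
\begin{enumerate}
\item Suppose that \(g\in G\) fixes \(x\). If \(dg_x=\id\), then \(g=\id\). If \(x\) is an
isolated fixed point, then \(\det(1-dg_x)\neq0\).
\item If \(G\) has an orbit with at most \(m\) points, then \(G\) has an abelian subgroup of
index at most \(mJ_2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(k\) be the order of \(g\). Take a chart \(\varphi\) near \(x\) with values in \(T_xX\),
such that \(\varphi(x)=0\) and \(d\varphi_x=\id\). Then
\(\psi:=\frac1k\sum_{j=0}^{k-1}(dg_x)^{-j}\circ\varphi\circ g^j\) is a chart near \(x\) with
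\(\psi\circ g=dg_x\circ\psi\). This gives (1), as \(X\) is connected. By (1), the stabiliser
in \(G\) of any point embeds in \(\GL_2(\mathbb C)\), which gives (2).
\end{proof}

\begin{lemma}\label{lem:projective}
A torsion group acting on \(\mathbb P^{n-1}\) by projective transformations has an orbit with at
most \(J_n\) points.
\end{lemma}

\begin{proof}
Take its image in \(\PGL_n(\mathbb C)\), and the preimage of that in \(\SL_n(\mathbb C)\). The
latter is a torsion group, so it has an abelian subgroup of index at most \(J_n\). This subgroup
has a common eigenvector.
\end{proof}

We also note that if \(X\) contains no curve, then \(\Fix(g)\) is finite for every automorphism
\(g\neq\id\), because it is a proper compact analytic subset of \(X\).

\section{Surfaces with Curves}\label{sec:curves}

The next lemma is a uniform version of \cite[Lemma~4.1]{Jia}. For non-elliptic curves we follow
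\cite[\S4]{PS}. The idea of acting on the normal bundle comes from \cite{MPZ}, where it is
credited to Mundet i Riera. For an elliptic curve it leads to the familiar computation of a theta
group (cf.~\cite[\S23]{Mumford}).

\begin{lemma}\label{lem:invariant}
If a torsion subgroup \(G\leq\Aut(X)\) preserves a curve \(C\), then \(G\) has an abelian
subgroup whose index is at most a constant depending only on the arithmetic genus \(p_a(C)\)
and on \(C^2\).
\end{lemma}

\begin{proof}
If \(C\) is singular, then \(G\) permutes its singular points, of which there are at most
\(p_a(C)\). If \(C\simeq\mathbb P^1\), there is an orbit with at most \(J_2\) points by
Lemma~\ref{lem:projective}. If \(C\) is smooth of genus at least \(2\), the orbits on \(C\) have
at most \(84(p_a(C)-1)\) points by the Hurwitz bound. In each case
Lemma~\ref{lem:cartan}(2) applies.

It remains to consider \(C=\mathbb C/\Lambda\). After passing to a subgroup of index at most
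\(6\), the group \(G\) acts on \(C\) by translations. It also acts on the normal bundle \(N\),
which has degree \(d=C^2\). Translation by \(t\in C\) preserves the isomorphism class of \(N\)
only if \(dt=0\). So if \(d\neq0\), the orbits on \(C\) have at most \(d^2\) points, and
Lemma~\ref{lem:cartan}(2) applies again.

If \(d=0\), then \(N\) is the quotient of \(\mathbb C^2\) by the maps
\((z,v)\mapsto(z+\lambda,\rho(\lambda)v)\), \(\lambda\in\Lambda\), for some character \(\rho\) of
\(\Lambda\). An element of \(G\) acts on \(N\) by \([z,v]\mapsto[z+t,f(z)v]\), where \(f\) is
holomorphic and \(\Lambda\)-periodic, hence constant. Any two such maps commute. Therefore a
commutator \(h\) of two elements of \(G\) acts trivially on \(C\) and on \(N\). For \(x\in C\),
the map \(dh_x\) is then unipotent and of finite order, so it is the identity. By
Lemma~\ref{lem:cartan}(1) we get \(h=\id\). Thus \(G\) is abelian.
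\end{proof}

We need two standard facts about a non-K\"ahler surface \(X\), that is, one with odd \(b_1\)
\cite[IV, \S2 and Theorem~3.1]{BHPV}.
\begin{enumerate}
\item[(a)] The intersection form is negative definite on the subspace of \(H^2(X,\mathbb R)\)
spanned by the classes of divisors (the signature theorem).
\item[(b)] The natural map \(H^1(X,\mathbb C)\to H^1(X,\mathcal O_X)\) is surjective (the
Fr\"olicher spectral sequence of any surface degenerates at \(E_1\)).
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let \(G\leq\Aut^*(X)\) be a torsion subgroup. Suppose that \(X\) has a curve \(C\) with
\(C^2<0\), and choose one independently of \(G\). For \(g\in G\) we have \(g(C)\cdot C=C^2<0\),
so \(g(C)=C\). We conclude by Lemma~\ref{lem:invariant}.

Otherwise, (a) shows that every curve has class zero in \(H^2(X,\mathbb R)\). Hence distinct
curves are disjoint, and every curve \(C\) has \(C^2=0\) and, by adjunction, \(p_a(C)=1\).
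Independently of \(G\), choose a positive multiple \(D\) of a curve whose class vanishes in
\(H^2(X,\mathbb Z)\). By (b) and the exponential sequence, \(\mathcal O_X(D)\) lies in the image
of the \(\Aut(X)\)-equivariant map
\[
H^1(X,\mathbb C)\longrightarrow H^1(X,\mathcal O_X)\longrightarrow\Pic(X).
\]
As \(G\) acts trivially on \(H^1(X,\mathbb C)\), it preserves the isomorphism class of
\(\mathcal O_X(D)\). It therefore acts on the linear system \(|D|\) by projective
transformations. By Lemma~\ref{lem:projective}, after passing to a subgroup of bounded index,
\(G\) preserves a divisor \(D'\in|D|\).

The irreducible components of \(D'\) are disjoint. By the exact sequence
\(0\to\mathcal O_X(-D')\to\mathcal O_X\to\mathcal O_{D'}\to0\), their number is at most
\[
h^0(\mathcal O_{D'})\leq1+h^1(X,\mathcal O_X(-D)).
\]
So a subgroup of bounded index in \(G\) preserves a component \(C\) of \(D'\). Since
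\(p_a(C)=1\) and \(C^2=0\), Lemma~\ref{lem:invariant} gives an abelian subgroup of bounded index.
\end{proof}

\section{Inoue Surfaces}\label{sec:inoue}

Let \(X\) be a non-K\"ahler surface with no curve and with \(e(X)=0\). It is minimal and has
algebraic dimension zero, so it belongs to class VII \cite[VI, Theorem~1.1]{BHPV}. Thus
\(b_1(X)=1\) and \(b_2(X)=e(X)=0\). By the theorem of Bogomolov, Li--Yau--Zheng and Teleman
\cite{Bogomolov,LYZ,Teleman}, a class VII surface with \(b_2=0\) and no curve is an Inoue surface.

We use only the following features of Inoue's construction \cite{Inoue}, which the three families
\(S_M\), \(S^{(+)}\) and \(S^{(-)}\) share. One has \(X=(\mathbb H\times\mathbb C)/\Gamma\), where
\(\mathbb H\) is the upper half plane and \(\Gamma\) acts freely and properly discontinuously. The
group \(\Gamma\) has four generators, which transform the coordinate \(w\in\mathbb H\) by
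\[
w\mapsto\alpha w\quad\text{and}\quad w\mapsto w+a_i\quad(i=1,2,3).
\]
Here \(\alpha>1\), and \(L:=\sum_i\mathbb Za_i\) is a non-zero subgroup of \(\mathbb R\) with
\(\alpha L=L\).

\begin{proof}[Proof of Proposition~\ref{prop:inoue}]
We have \(\Aut(X)=A/\Gamma\), where \(A\) is the normaliser of \(\Gamma\) in
\(\Aut(\mathbb H\times\mathbb C)\). Liouville's theorem, applied to \(u\) and \(u^{-1}\), shows
that every \(u\in A\) permutes the lines \(\{w\}\times\mathbb C\). Hence
\[
u(w,z)=\big(s_u(w),\,p(w)z+q(w)\big)
\]
with \(s_u\in\Aut(\mathbb H)\) and \(p,q\) holomorphic. Let \(K\) be the kernel of the
homomorphism \(s\colon u\mapsto s_u\). There is an exact sequence
\[
K\longrightarrow\Aut(X)\longrightarrow Q:=s(A)/s(\Gamma).
\]
It is enough to show that \(K\) is abelian and that the torsion subgroups of \(Q\) have bounded
order.

Suppose that \(u\in K\) has \(p\not\equiv1\). Then \(u\) fixes the uncountably many points
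\(\big(w,q(w)/(1-p(w))\big)\) with \(p(w)\neq1\). The induced automorphism of \(X\) has infinitely
many fixed points, so it is the identity, since \(X\) has no curve. Thus \(u\) is a non-trivial
element of \(\Gamma\) with a fixed point, which is impossible. So \(K\) consists of maps
\((w,z)\mapsto(w,z+q(w))\), and it is abelian.

Next, \(s(\Gamma)=\{w\mapsto\alpha^kw+l\mid k\in\mathbb Z,\ l\in L\}\) fixes \(\infty\) and no other
boundary point of \(\mathbb H\). Every element of \(s(A)\) normalises this group, so it has the form
\(w\mapsto aw+b\) with \(a>0\) and \(b\in\mathbb R\). Conjugation by it sends \(w+l\) to \(w+al\),
and \(\alpha w\) to \(\alpha w+(1-\alpha)b\). Therefore
\begin{equation}\label{eq:ab}
aL=L\quad\text{and}\quad(1-\alpha)b\in L.
\end{equation}
The ring \(R:=\{r\in\mathbb R\mid rL\subseteq L\}\) embeds additively in \(L\), by \(r\mapsto rl\)
for any \(0\neq l\in L\). So it is an order in a number field, and \(R^\times\) is finitely
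generated by Dirichlet's unit theorem. By \eqref{eq:ab}, the coefficient \(a\) defines a
homomorphism \(Q\to R^\times/\langle\alpha\rangle\). Its kernel is represented by translations and
embeds in \((1-\alpha)^{-1}L/L\). This last group is finite, being a quotient of two free abelian
groups of the same finite rank. The torsion subgroup of \(R^\times/\langle\alpha\rangle\) is finite
too, so the torsion subgroups of \(Q\) have bounded order.
\end{proof}

\section{Surfaces without Curves and with \texorpdfstring{\(e\neq0\)}{Non-zero Euler Number}}
\label{sec:lefschetz}

The two formulas below hold on any compact complex manifold, K\"ahler or not. Let \(E\) be a
holomorphic vector bundle. The Riemann--Roch formula \cite[\S4]{AS} reads
\[
\chi(X,E)=\int_X\ch(E)\td(X).
\]
Let \(g\) be an automorphism with \(\det(1-dg_x)\neq0\) at each fixed point \(x\). A holomorphic
bundle map \(\phi\colon g^*E\to E\) induces endomorphisms \(g^*\) of the spaces \(H^q(X,E)\), and
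the Atiyah--Bott formula \cite[Theorem~4.12]{AB} reads
\begin{equation}\label{eq:AB}
\sum_q(-1)^q\tr\big(g^*\,|\,H^q(X,E)\big)=\sum_{x\in\Fix(g)}\frac{\tr\phi_x}{\det(1-dg_x)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:faithful}]
Suppose that \(g\neq\id\) has finite order and acts trivially on \(W(X)\). Since \(X\) has no
curve, \(\Fix(g)\) is finite, and \eqref{eq:AB} applies by Lemma~\ref{lem:cartan}(1).

Let \(V\) be \(\mathcal O_X\) or \(\Omega_X^1\). Take \(E=\Omega_X^p\otimes V\) in \eqref{eq:AB},
with \(\phi\) the pull-back of tensors. By the assumption on \(g\), the left side is
\(\chi(X,\Omega_X^p\otimes V)\). Now form the alternating sum over \(p\). The denominators cancel,
because \(\sum_p(-1)^p\tr\bigwedge^p dg_x=\det(1-dg_x)\), and we obtain
\[
\sum_p(-1)^p\chi(X,\Omega_X^p\otimes V)=\sum_{x\in\Fix(g)}\tr(g^*\,|\,V_x).
\]
If \(\xi_1,\xi_2\) are the Chern roots of \(T_X\), then
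\[
\sum_p(-1)^p\ch(\Omega_X^p)=(1-e^{-\xi_1})(1-e^{-\xi_2})=c_2(X).
\]
This class has top degree, so Riemann--Roch gives
\(\sum_p(-1)^p\chi(X,\Omega_X^p\otimes V)=\rk(V)\,e(X)\). The two choices of \(V\) thus yield
\[
\#\Fix(g)=e(X)\quad\text{and}\quad\sum_{x\in\Fix(g)}\tr dg_x=2e(X).
\]
As \(e(X)\neq0\), the set \(\Fix(g)\) is not empty. The eigenvalues of all the \(dg_x\) form a list
of \(2e(X)\) roots of unity with sum \(2e(X)\), so each of them equals \(1\). This contradicts
\(\det(1-dg_x)\neq0\).

Hence every torsion subgroup of \(\Aut(X)\) embeds in \(\GL(W(X))\) by \(g\mapsto(g^{-1})^*\), and
has an abelian subgroup of index at most \(J_{\dim W(X)}\).
\end{proof}

\section{Compact K\"ahler Surfaces}\label{sec:kahler}

This case is known (cf.~\cite[Theorem~1.4]{Jia}), and we recall the usual argument.

\begin{proposition}\label{prop:kahler}
If \(X\) is a K\"ahler surface, then \(\Aut(X)\) is T-Jordan.
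\end{proposition}

\begin{proof}
By the theorem of Fujiki \cite[Theorem~4.8]{Fujiki} and Lieberman
\cite[Proposition~2.2]{Lieberman}, the identity component \(\Aut_0(X)\) of the Lie group
\(\Aut(X)\) has finite index in the stabiliser of a K\"ahler class. This stabiliser contains
\(\Aut^*(X)\). So a torsion subgroup \(G\leq\Aut^*(X)\) meets \(\Aut_0(X)\) in a subgroup of
bounded index, and Theorem~\ref{thm:lee} applies.
\end{proof}

\section{Summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every surface, minimal or not, falls under one row of the following table, and the proposition
in that row shows that \(\Aut(X)\) is T-Jordan.
\begin{center}
\begin{tabular}{ll}
\hline
the surface \(X\) & reference \\ \hline
K\"ahler & Proposition~\ref{prop:kahler} \\
non-K\"ahler, with a curve & Proposition~\ref{prop:curve} \\
non-K\"ahler, no curve, \(e(X)=0\) & Proposition~\ref{prop:inoue} \\
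non-K\"ahler, no curve, \(e(X)\neq0\) & Proposition~\ref{prop:faithful} \\ \hline
\end{tabular}
\end{center}
In particular, each torsion subgroup of \(\Aut(X)\) has an abelian subgroup of finite index.
\end{proof}

\end{document}
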